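\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\del}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of well-posedness for quasilinear degenerate evolution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the well-posedness theorem of Mitra and Sonner for a degenerate and singular diffusion equation coupled to parabolic and ordinary differential equations. The degenerate nonlinearity is kept, and the Laplacian is replaced by its Yosida approximation. With a Galerkin projection of the other parabolic equations, the whole system becomes one ordinary differential equation in a Hilbert space. Its bounds are checked pointwise, and a single limit gives existence. The same approximation, applied to the dual problem, gives the $L^1$-contraction, and with it uniqueness and continuity in time.

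The argument covers Dirichlet and mixed boundary conditions globally in time, and homogeneous Neumann conditions locally in time. No existence, comparison or contraction theorem for parabolic equations is quoted.
\end{abstract}

\textbf{Keywords:} degenerate diffusion $\bullet$ biofilm models $\bullet$ PDE-ODE systems $\bullet$ Yosida approximation $\bullet$ duality

\textbf{MSC:} 35K65, 35K59, 35A01, 35A02

\tableofcontents

\section{Introduction}

This paper simplifies the solution theory that Mitra and Sonner \cite{MS} developed for a class of systems from biofilm modelling. Fix a bounded Lipschitz domain $\Om\subset\R^d$ and $T>0$, and put $Q:=\Om\times(0,T]$. A biomass density $M:Q\to[0,1)$ and substrate concentrations $\vec S=(S_1,\dots,S_k)$ are to satisfy
\begin{subequations}\label{eq:main}
\begin{align}
&\p_t M=\del\cdot[D_0(M)\del M]+f_0(M,\vec S),\\
&\p_t S_j=\nu_j\del\cdot[D_j(M,\vec S)\del S_j+\bm v_jS_j]+f_j(M,\vec S),\qquad j=1,\dots,k,\\
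&M(0)=M_0,\quad \vec S(0)=\vec S_0,\\
&M|_{\Gamma_1}=h_0,\quad [\del M\cdot\hat{\bm n}]|_{\Gamma_2}=0,\quad \nu_jS_j|_{\p\Om}=\nu_jh_j.
\end{align}
\end{subequations}
Here $\Gamma_1$ and $\Gamma_2$ are the Dirichlet and Neumann parts of $\p\Om$, either of which may be empty, and $\hat{\bm n}$ is the outer normal. The $\nu_j\ge0$ are constants. We call $S_j$ \emph{mobile} if $\nu_j>0$ and \emph{immobile} if $\nu_j=0$. The model case \cite{EPL,EJDW} is $D_0(m)=m^a(1-m)^{-b}$ with $a,b\ge1$, which vanishes at $0$ and blows up at $1$.

For one mobile substrate, well-posedness was obtained by Efendiev, Zelik and Eberl \cite{EZE} and, with mixed boundary conditions on Lipschitz domains, by Hissink Muller and Sonner \cite{HS}. The general system was treated in \cite{MS}. There the biomass equation is first solved for given substrates by three successive limits: in a time step, in a regularization of $D_0$, and in the initial datum. The coupling is then restored by two fixed point arguments. The proof also draws on the existence theory of Alt and Luckhaus \cite{AL} and on the $L^1$-contraction theorems of \cite{Otto,AB}. We know of no other proof in this generality. Among later works, \cite{SMPS} analyzes a time discretization for one substrate and homogeneous Dirichlet data, and \cite{LS} treats the scalar equation in $\R^d$ by $m$-accretive operators.

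We prove the main result of \cite{MS}, that is, Theorems 3.1, 3.2 and 4.1 there. The blow-up criteria and the spatial regularity studied in that paper are not revisited. The proof is simpler in the following respects.

(a) \textit{One approximation:} We write the biomass equation as $\p_tM=\Delta\Phi(M)+f_0$ and replace $\Delta$ by a Lipschitz operator on $L^2(\Om)$. The approximate system is solved by the Picard--Lindel\"of theorem, and one limit is taken. The equations are never decoupled. Mobile and immobile substrates are treated together, a case for which the general existence proof in \cite{MS} is only outlined.

(b) \textit{Pointwise bounds:} The bounds $0\le M\le1-\delta$ follow from the sign of the right hand side of this ordinary differential equation (ODE). No parabolic comparison principle is needed.

(c) \textit{A direct proof of $L^1$-contraction:} The approximate dual problem is again an ODE. Its coefficient may be merely measurable and may vanish. So we need no doubling of variables, no smoothing of coefficients and no boundary regularity theory.

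The ideas combined here have a long history. The approximation is Yosida's. Its use for $\Delta\Phi(M)$ is a continuous-time relative of the scheme of Berger, Brezis and Rogers \cite{BBR}, and is close to reaction-diffusion approximations \cite{Mur} and nonlocal filtration equations \cite{AMRT}. The barriers are those of \cite{EZE,MS}, adapted to the approximation. Deducing strong convergence from a product and monotonicity is as in \cite{Mou,ACM}. The duality method is classical, see \cite{ACP} and \cite[Chapter 6]{Vaz}, and resolvents appear in the uniqueness proof of Brezis and Crandall \cite{BC}. For the uniqueness of the substrates we use the usual test function for Lipschitz coefficients, cf.\ \cite{Art}. Our contribution is to show that one linear resolvent, used in both the equation and its dual, suffices for the whole theorem.

Section \ref{sec:form} fixes the setting. Section \ref{sec:mixed} contains the proof for Dirichlet and mixed conditions. Section \ref{sec:Neumann} treats Neumann conditions, for which only the barrier changes.

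\section{Problem formulation}\label{sec:form}

\subsection{Preliminaries}

\paragraph{Functional setting:} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Om)$, and $\|\cdot\|_1$ for the norm of $L^1(\Om)$. Let
\[
V:=\{u\in H^1(\Om):\ u|_{\Gamma_1}=0\},
\]
with the norm of $H^1(\Om)$, so that $V\subset L^2(\Om)\subset V^*$. Duality pairings are written $\langle\cdot,\cdot\rangle$, and $[r]_+:=\max\{r,0\}$.

\paragraph{Standard tools:} Besides the theorems of Lax--Milgram, Rellich and Arzel\`a--Ascoli and the inequalities of Sobolev, Poincar\'e and Gronwall, we use the following facts.
\begin{itemize}
\item[(T1)] \emph{Picard--Lindel\"of.} Let $X$ be a separable Hilbert space. Let $F:[0,T]\times X\to X$ be measurable in $t$ and, uniformly in $t$, Lipschitz on bounded sets and of at most linear growth. Then $y'=F(t,y)$ has a solution $y\in H^1(0,T;X)$ for every initial value.
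\item[(T2)] \emph{Chain rule.} Let $y$ belong to $H^1(0,T;L^2(\Om))$ or to $L^2(0,T;H^1_0(\Om))\cap H^1(0,T;H^{-1}(\Om))$. Then $y\in C([0,T];L^2(\Om))$, and for Lipschitz $\sigma:\R\to\R$ with $\sigma(0)=0$,
\[
\int_0^t\langle\p_ty,\sigma(y)\rangle=\int_\Om\int_{y(0)}^{y(t)}\sigma(r)\dd r.
\]
This follows by mollification in time, as in \cite[Section 5.9]{Evans}.
\end{itemize}
Taking $\sigma=[\cdot]_+$ shows that, for $y\in H^1(0,T;L^2(\Om))$,
\begin{equation}\label{eq:sign}
y(0)\le0\ \text{ and }\ \p_ty\le0\text{ a.e.\ on }\{y>0\}\qquad\Longrightarrow\qquad y\le0.
\end{equation}

\subsection{Assumptions on the data}

The following hypotheses hold throughout, with $j=1,\dots,k$.
\begin{itemize}
\item[(P1)] $D_0\in C([0,1))$ is positive on $(0,1)$, and $\Phi(m):=\int_0^mD_0\to\infty$ as $m\nearrow1$.
\item[(P2)] $D_j:[0,1]\times\R^k\to[D_{\min},D_{\max}]\subset(0,\infty)$ is Lipschitz.
\item[(P3)] $\bm v_j\in(L^\infty(Q))^d$.
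\item[(P4)] $f_0,f_j:[0,1]\times\R^k\to\R$ are Lipschitz. For all $m$ and $\vec s$ we have $f_0(0,\vec s)\ge0$ and $f_0(m,\vec s)\le f_{\max}(m)$, where $f_{\max}:\R\to[0,\infty)$ is locally Lipschitz.
\item[(P5)] $M_0\ge0$ is measurable, $\overline M:=\operatorname{ess\,sup}M_0<1$, and $\vec S_0\in(L^2(\Om))^k$.
\item[(P6)] $h_0:\Gamma_1\to[0,\overline M]$ and $h_j:\p\Om\to\R$ are traces of functions $h_0^e,h_j^e\in H^1(\Om)$.
\end{itemize}
Let $C_L$ be a Lipschitz constant of all $D_j,f_j$ and $f_0$ for the $\ell^1$-norm of $\R^{k+1}$. After truncation we may assume $0\le h_0^e\le\overline M$. Then
\[
H:=\Phi(h_0^e)\in H^1(\Om),\qquad 0\le H\le\Phi(\overline M).
\]

\begin{remark}[Comparison of the hypotheses]
Assumptions (P1)--(P6) and (P4*) of \cite{MS} imply the ones above. We do not use that $D_0$ is increasing near $0$, or that the substrate data are bounded.
\end{remark}

\subsection{Weak solutions}

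We use the notion of solution of \cite[Definition 1]{MS}. We abbreviate $U=(U_0,\dots,U_k):=(M,\vec S)$. Terms with a factor $\nu_j=0$ are understood to be absent.

\begin{definition}[Weak solution]\label{def:weak}
A function $U\in C([0,T];(L^2(\Om))^{k+1})$ with $U(0)=(M_0,\vec S_0)$ and $0\le M<1$ a.e.\ is a weak solution of \eqref{eq:main} if
\begin{align*}
&M\in H^1(0,T;V^*),&&\Phi(M)-H\in L^2(0,T;V),\\
&S_j\in H^1(0,T;H^{-1}(\Om)),&&\nu_j(S_j-h_j^e)\in L^2(0,T;H^1_0(\Om)),
\end{align*}
and if, for all $\varphi\in L^2(0,T;V)$, $\zeta\in L^2(0,T;H^1_0(\Om))$ and $j=1,\dots,k$,
\begin{subequations}\label{eq:weak}
\begin{align}
&\int_0^T\big[\langle\p_tM,\varphi\rangle+(\del\Phi(M),\del\varphi)\big]=\int_0^T(f_0(U),\varphi),\label{eq:weakM}\\
&\int_0^T\big[\langle\p_tS_j,\zeta\rangle+\nu_j(D_j(U)\del S_j+\bm v_jS_j,\del\zeta)\big]=\int_0^T(f_j(U),\zeta).\label{eq:weakS}
\end{align}
\end{subequations}
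\end{definition}

\section{Well-posedness for Dirichlet and mixed boundary conditions}\label{sec:mixed}

\begin{theorem}[Existence and boundedness]\label{thm:ex}
Assume (P1)--(P6), and let $\Gamma_1$ have positive measure. Then \eqref{eq:main} has a weak solution with $0\le M\le1-\delta$ a.e.\ in $Q$, where $\delta\in(0,1)$ does not depend on $T$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:un}
Assume in addition that $D_j$ is a function of $S_j$ alone whenever $\nu_j>0$. Then \eqref{eq:main} has exactly one weak solution.
\end{theorem}

We solve an approximate system in Section \ref{sec:reg} and pass to the limit in Section \ref{sec:limit}. Section \ref{sec:dual} proves the $L^1$-contraction and deduces both theorems. The hypothesis on $\Gamma_1$ enters only through Lemma \ref{lem:barrier}.

\subsection{A regularized problem}\label{sec:reg}

For $n\in\N$ and $q\in L^2(\Om)$, let $R_nq$ be the minimizer of $n\|u-q\|^2+\|\del u\|^2$ over $u\in H+V$. It is the unique element of $H+V$ with
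\begin{equation}\label{eq:res}
(\del R_nq,\del\varphi)=n(q-R_nq,\varphi)\qquad\text{for all }\varphi\in V.
\end{equation}
Let $J_n$ be the same map with $H$ replaced by $0$. It is linear and bounded from $L^2(\Om)$ to $V$, and $R_nq-R_n\tilde q=J_n(q-\tilde q)$. Our substitute for the Laplacian and its boundary conditions is
\[
\Delta_nq:=n(R_nq-q).
\]

\begin{lemma}[Properties of the resolvent]\label{lem:res}\
\begin{itemize}
\item[(a)] $J_n$ is symmetric on $L^2(\Om)$ and has norm at most $1$ there.
\item[(b)] If $q\le c$ and $H\le c$ for a constant $c$, then $R_nq\le c$. The same holds with $\ge$. Moreover, $R_n$ preserves order, and $|q|\le1$ implies $|J_nq|\le1$.
\item[(c)] $R_nq\to q$ and $J_nq\to q$ in $L^2(\Om)$. If $q\in V$, then $\|\del J_nq\|\le\|\del q\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) follows from $n(q,J_n\tilde q)=n(J_nq,J_n\tilde q)+(\del J_nq,\del J_n\tilde q)$.

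(b) With $\varphi=[R_nq-c]_+\in V$, equation \eqref{eq:res} gives $\|\del\varphi\|^2\le-n\|\varphi\|^2$, so $\varphi=0$. Lower bounds are symmetric. The remaining claims follow by applying these bounds to $J_n$, with $c=0$ and $c=\pm1$.

(c) For $q\in H+V$, minimality gives $n\|R_nq-q\|^2+\|\del R_nq\|^2\le\|\del q\|^2$. By (a), the convergence extends from this dense set to $L^2(\Om)$. The claims about $J_n$ are the case $H=0$.
\end{proof}

We call functions $b_n\in H^1(0,T;L^2(\Om))$, $n\in\N$, \emph{barriers} if, for some $\delta\in(0,1)$ and all $n$,
\begin{equation}\label{eq:barrier}
\overline M\le b_n\le1-\delta,\qquad \p_tb_n\ge\Delta_n\Phi(b_n)+f_{\max}(b_n)\qquad\text{a.e.\ in }Q.
\end{equation}

\begin{lemma}[Stationary barriers]\label{lem:barrier}
If $\Gamma_1$ has positive measure, then barriers exist, with $\delta$ independent of $T$.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality there is $\theta\in V$ with $(\del\theta,\del\varphi)=(1,\varphi)$ for all $\varphi\in V$. Testing with $[-\theta]_+$ gives $\theta\ge0$. The level set argument of \cite{HaSt}, also used in \cite{MS}, shows that $\theta$ is bounded. Indeed, for $c\ge0$ put $\mu(c):=|\{\theta>c\}|$ and $y(c):=\|[\theta-c]_+\|_1=\|\del[\theta-c]_+\|^2$. For a suitable $r>2$, the inequalities of H\"older and Sobolev give
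\[
y(c)\le\mu(c)^{1-1/r}\|[\theta-c]_+\|_{L^r(\Om)}\le C\mu(c)^{1-1/r}y(c)^{1/2}.
\]
Thus $y^\gamma\le C\mu=-Cy'$ a.e., with $\gamma=r/(2r-2)<1$, and $y$ vanishes at a finite level.

Let $K:=\max_{[0,1]}f_{\max}$, and define $b_n$ and $\delta$ by
\[
\Phi(b_n)=\Phi(\overline M)+K(\theta+\tfrac1n),\qquad \Phi(1-\delta)=\Phi(\overline M)+(K+1)(\|\theta\|_{L^\infty(\Om)}+1).
\]
By \eqref{eq:res}, $J_n(\theta+\frac1n)=\theta$. Hence Lemma \ref{lem:res}(b) gives
\[
R_n\Phi(b_n)=R_n\Phi(\overline M)+K\theta\le\Phi(b_n)-\tfrac Kn.
\]
So $\Delta_n\Phi(b_n)\le-K$, which proves \eqref{eq:barrier}.
\end{proof}

Choose $L^2$-orthonormal functions $e_1,e_2,\ldots\in C_c^\infty(\Om)$ whose span is dense in $H^1_0(\Om)$. Put $X_j^n:=\operatorname{span}\{e_1,\dots,e_n\}$ if $\nu_j>0$, and $X_j^n:=L^2(\Om)$ if $\nu_j=0$. We seek $U^n=(M^n,\vec S^n)$ with $S_j^n(t)-h_j^e\in X_j^n$ such that
\begin{subequations}\label{eq:reg}
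\begin{align}
&\p_tM^n=\Delta_n\Phi(M^n)+f_0(U^n),\label{eq:regM}\\
&(\p_tS_j^n,\zeta)+\nu_j(D_j(U^n)\del S_j^n+\bm v_jS_j^n,\del\zeta)=(f_j(U^n),\zeta),\label{eq:regS}\\
&M^n(0)=M_0,\qquad(S_j^n(0),\zeta)=(S_{0,j},\zeta),
\end{align}
\end{subequations}
for all $\zeta\in X_j^n$ and $j=1,\dots,k$. With $u^n:=R_n\Phi(M^n)$, equations \eqref{eq:regM} and \eqref{eq:res} give
\begin{equation}\label{eq:regweak}
(\p_tM^n,\varphi)+(\del u^n,\del\varphi)=(f_0(U^n),\varphi)\qquad\text{for all }\varphi\in V.
\end{equation}

\begin{lemma}[Existence and bounds for the regularized problem]\label{lem:reg}
Let $b_n$ be barriers. Then \eqref{eq:reg} has a solution $U^n\in H^1(0,T;(L^2(\Om))^{k+1})$ with $0\le M^n\le b_n$. With $C$ independent of $n$,
\begin{subequations}\label{eq:est}
\begin{align}
\sup_{[0,T]}\|S_j^n\|^2+\nu_j\int_0^T\|\del S_j^n\|^2&\le C,\label{eq:estS}\\
\int_0^T\Big[n\|\Phi(M^n)-u^n\|^2+\|u^n\|_{H^1(\Om)}^2\Big]&\le C.\label{eq:estM}
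\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
\textbf{(Step 1) Existence:} In the arguments of $\Phi$, $f_0$, $f_j$ and $D_j$, replace $M^n$ by $M^*:=\min\{[M^n]_+,b_n\}$. Then \eqref{eq:reg} is an ODE for $(M^n,(S_j^n-h_j^e)_j)$ in $L^2(\Om)\times\prod_jX_j^n$. Since $\Phi$ is Lipschitz on $[0,1-\delta]$, all its terms are Lipschitz in the unknown, except for $(\del S_j^n,D_j\del e_i)$. There the first factor is continuous and affine, because $X_j^n$ has finite dimension. The second is bounded and Lipschitz with values in $(L^2(\Om))^d$, because $\del e_i$ is bounded. So (T1) gives a solution on $[0,T]$.

\textbf{(Step 2) Pointwise bounds:} Lemma \ref{lem:res}(b) gives $0\le R_n\Phi(M^*)\le R_n\Phi(b_n)$. On $\{M^n<0\}$ we have $M^*=0$, so
\[
\p_tM^n=nR_n\Phi(M^*)+f_0(0,\vec S^n)\ge0.
\]
On $\{M^n>b_n\}$ we have $M^*=b_n$, so
\[
\p_tM^n\le n\big(R_n\Phi(b_n)-\Phi(b_n)\big)+f_{\max}(b_n)\le\p_tb_n.
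\]
By \eqref{eq:sign}, $0\le M^n\le b_n$. Thus $M^*=M^n$, and $U^n$ solves \eqref{eq:reg}.

\textbf{(Step 3) Energy estimates:} Test \eqref{eq:regS} with $\zeta_j:=S_j^n-h_j^e$. By (P2)--(P4) and Young's inequality,
\[
\sum_j\Big[\frac{\mathrm d}{\mathrm dt}\|\zeta_j\|^2+\nu_jD_{\min}\|\del\zeta_j\|^2\Big]\le C\Big(1+\sum_j\|\zeta_j\|^2\Big).
\]
As $\|\zeta_j(0)\|\le\|S_{0,j}-h_j^e\|$, Gronwall's lemma gives \eqref{eq:estS}.

Next, multiply \eqref{eq:regM} by $\Phi(M^n)-H=(\Phi(M^n)-u^n)+(u^n-H)$. Using (T2), and \eqref{eq:res} with $\varphi=u^n-H$, we obtain
\begin{align*}
&\int_0^T\Big[n\|\Phi(M^n)-u^n\|^2+(\del u^n,\del u^n-\del H)\Big]\\
&\qquad=\int_0^T(f_0(U^n),\Phi(M^n)-H)-\int_\Om\int_{M_0}^{M^n(T)}(\Phi(r)-H)\dd r.
\end{align*}
The right hand side is bounded by Step 2 and \eqref{eq:estS}. Since $0\le u^n\le\Phi(1-\delta)$, Young's inequality gives \eqref{eq:estM}.
\end{proof}

\subsection{Existence of solutions of the degenerate system}\label{sec:limit}

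\begin{lemma}[Passage to the limit]\label{lem:limit}
Suppose that barriers exist. Then a subsequence of $U^n$ converges in $(L^2(Q))^{k+1}$ to a function $U=(M,\vec S)$ with $0\le M\le1-\delta$. It has all the properties in Definition \ref{def:weak}, except possibly $M\in C([0,T];L^2(\Om))$.
\end{lemma}

\begin{proof}
We pass to subsequences without relabelling.

\textbf{(Step 1) Weak convergence:} Let $0\le j\le k$. The norms $\|U_j^n(t)\|$ are uniformly bounded. For fixed $i$ and $n\ge i$, the functions $t\mapsto(U_j^n(t),e_i)$ are bounded in $H^1(0,T)$, by \eqref{eq:regS}, \eqref{eq:regweak} and \eqref{eq:est}. The Arzel\`a--Ascoli theorem and a diagonal argument give $U_j^n(t)\rightharpoonup U_j(t)$ in $L^2(\Om)$ for every $t$, with $U_j$ weakly continuous. In particular, $0\le M\le1-\delta$.

By Rellich's theorem, $U_j^n(t)\to U_j(t)$ in $H^1(\Om)^*$. By dominated convergence, $U_j^n\to U_j$ strongly in $L^2(0,T;H^1(\Om)^*)$ and weakly in $L^2(Q)$. Consequently,
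\begin{equation}\label{eq:product}
\int_Q(U_j^n-U_j)(y^n+z^n)\to0
\end{equation}
whenever $y^n$ is bounded in $L^2(0,T;H^1(\Om))$ and $z^n$ converges in $L^2(Q)$.

\textbf{(Step 2) Strong convergence:} For a mobile substrate, take $y^n=S_j^n$ and $z^n=-S_j$ in \eqref{eq:product}. This gives $S_j^n\to S_j$ in $L^2(Q)$.

For the biomass, \eqref{eq:estM} allows $y^n=u^n$ and $z^n=\Phi(M^n)-u^n-\Phi(M)$. This gives
\[
\int_Q(M^n-M)(\Phi(M^n)-\Phi(M))\to0.
\]
The integrand is non-negative, so along a subsequence it tends to zero a.e. As $\Phi$ is strictly increasing, $M^n\to M$ a.e. Hence $M^n\to M$ and $\Phi(M^n)\to\Phi(M)$ in $L^2(Q)$.

For the immobile substrates, $S_j^n(t)=S_{0,j}+\int_0^tf_j(U^n)$. So $E:=\sum_{\nu_j=0}\|S_j^n-S_j^m\|$ satisfies
\[
E(t)\le C\int_0^tE+C\|M^n-M^m\|_{L^2(Q)}+C\sum_{\nu_j>0}\|S_j^n-S_j^m\|_{L^2(Q)}.
\]
By Gronwall's lemma, these components converge in $C([0,T];L^2(\Om))$.

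\textbf{(Step 3) The limit equations:} By \eqref{eq:est} and Step 2, $u^n-H\rightharpoonup\Phi(M)-H$ in $L^2(0,T;V)$, and $S_j^n-h_j^e\rightharpoonup S_j-h_j^e$ in $L^2(0,T;H^1_0(\Om))$ if $\nu_j>0$. The reaction terms and $D_j(U^n)\del e_i$ converge strongly in $L^2(Q)$. Integrating \eqref{eq:regweak} and \eqref{eq:regS} in time and letting $n\to\infty$, we find for every $t$ that
\begin{align*}
(M(t)-M_0,\varphi)&=\int_0^t\big[(f_0(U),\varphi)-(\del\Phi(M),\del\varphi)\big],\\
(S_j(t)-S_{0,j},\zeta)&=\int_0^t\big[(f_j(U),\zeta)-\nu_j(D_j(U)\del S_j+\bm v_jS_j,\del\zeta)\big].
\end{align*}
Here $\varphi\in V$, and $\zeta$ is any $e_i$, hence by density any element of $H^1_0(\Om)$. The integrands define elements of $L^2(0,T;V^*)$ and $L^2(0,T;H^{-1}(\Om))$. This gives the time derivatives, the initial values and \eqref{eq:weak}. Finally, $S_j\in C([0,T];L^2(\Om))$ by (T2).
\end{proof}

\subsection{A duality argument for proving Theorems \ref{thm:ex} and \ref{thm:un}}\label{sec:dual}

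Let $g\in L^2(Q)$. We call $M\in H^1(0,T;V^*)$ a \emph{solution with source $g$} if $0\le M<1$ a.e., $\Phi(M)-H\in L^2(0,T;V)$, and \eqref{eq:weakM} holds with $g$ in place of $f_0(U)$. We always take the representative that is continuous in $V^*$. It satisfies $0\le M(t)\le1$ for every $t$, because the set of such functions is weakly compact in $L^2(\Om)$ and hence closed in $V^*$.

\begin{lemma}[$L^1$-contraction]\label{lem:L1}
Let $M$ and $\tilde M$ be solutions with sources $g$ and $\tilde g$. Then for all $\tau\in[0,T]$,
\[
\|M(\tau)-\tilde M(\tau)\|_1\le\|M(0)-\tilde M(0)\|_1+\int_0^\tau\|g-\tilde g\|_1.
\]
\end{lemma}

\begin{proof}
Put $w:=M-\tilde M$ and $z:=\Phi(M)-\Phi(\tilde M)\in L^2(0,T;V)$. Then $z=aw$ with a measurable $a\ge0$. For $N,n\in\N$ let $a_N:=\min\{a,N\}$ and $A_n:=n(I-J_n)$. By Lemma \ref{lem:res}(a), $A_n$ is bounded, symmetric and non-negative on $L^2(\Om)$. By \eqref{eq:res},
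\begin{equation}\label{eq:An}
(A_nq,\varphi)=(\del J_nq,\del\varphi)\qquad\text{for }q\in L^2(\Om),\ \varphi\in V.
\end{equation}

\textbf{(Step 1) The dual ODE:} Fix $\xi\in C_c^\infty(\Om)$ with $|\xi|\le1$. There is $\psi\in H^1(0,\tau;L^2(\Om))$ with
\[
\p_t\psi=a_NA_n\psi,\qquad\psi(\tau)=\xi,\qquad|\psi|\le1.
\]
To see this, replace $\psi$ on the right by its truncation $\psi^*$ to $[-1,1]$, and solve backwards in time by (T1). On $\{\pm\psi>1\}$ we have $\pm\p_t\psi=na_N(1\mp J_n\psi^*)\ge0$. So \eqref{eq:sign}, with time reversed, gives $\psi=\psi^*$.

Multiplying the equation by $A_n\psi$, and using \eqref{eq:An} and Lemma \ref{lem:res}(c), we get
\begin{equation}\label{eq:dualest}
\int_0^\tau\|\sqrt{a_N}\,A_n\psi\|^2=\tfrac12(A_n\xi,\xi)-\tfrac12(A_n\psi(0),\psi(0))\le\|\del\xi\|^2.
\end{equation}

\textbf{(Step 2) Testing:} Use $J_n\psi\in H^1(0,\tau;V)$ as a test function on $(0,\tau)$ in the difference of the two equations. By \eqref{eq:An}, $(\del z,\del J_n\psi)=(z,A_n\psi)$. By symmetry, $(w,J_n\p_t\psi)=(a_NJ_nw,A_n\psi)$. Integration by parts in time therefore gives
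\[
(w(\tau),J_n\xi)=(w(0),J_n\psi(0))+\int_0^\tau(g-\tilde g,J_n\psi)+\int_0^\tau(a_NJ_nw-z,A_n\psi).
\]
Now $|a_Nw-z|\le|z|$, and $a_Nw-z$ vanishes unless $a_N=N$. Hence
\[
|a_NJ_nw-z|\le\sqrt{a_N}\,\big(N^{1/2}|J_nw-w|+N^{-1/2}|z|\big).
\]
With $|J_n\psi|\le1$ and \eqref{eq:dualest}, we arrive at
\[
(w(\tau),J_n\xi)\le\|w(0)\|_1+\int_0^\tau\|g-\tilde g\|_1+\|\del\xi\|\big(N^{1/2}\|J_nw-w\|_{L^2(Q)}+N^{-1/2}\|z\|_{L^2(Q)}\big).
\]
By Lemma \ref{lem:res} and dominated convergence, $J_n\xi\to\xi$ in $L^2(\Om)$ and $J_nw\to w$ in $L^2(Q)$. Let $n\to\infty$, then $N\to\infty$, and take the supremum over $\xi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex}}]
By Lemmas \ref{lem:barrier} and \ref{lem:limit}, only the continuity of $M$ remains to be shown. Put $g:=f_0(U)$. The function $m_n:=\Phi^{-1}(R_n\Phi(M_0))$ takes values in $[0,\overline M]$. By \eqref{eq:res}, it is a stationary solution with source $-\Delta_n\Phi(M_0)$. So Lemma \ref{lem:L1} gives
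\[
\limsup_{h\searrow0}\|M(h)-M_0\|_1\le2\|M_0-m_n\|_1.
\]
The right hand side tends to zero as $n\to\infty$, by Lemma \ref{lem:res}(c) and the continuity of $\Phi^{-1}$. Now apply Lemma \ref{lem:L1} on $(0,T-h)$ to $M(\cdot+h)$ and $M$. As $h\searrow0$,
\[
\sup_{t\le T-h}\|M(t+h)-M(t)\|_1\le\|M(h)-M_0\|_1+\int_0^{T-h}\|g(\cdot+h)-g\|_1\to0.
\]
Since $0\le M\le1$, it follows that $M\in C([0,T];L^2(\Om))$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:un}}]
Let $U$ and $\tilde U$ be weak solutions. We claim that
\begin{equation}\label{eq:claim}
\|U_j(t)-\tilde U_j(t)\|_1\le\int_0^t\|f_j(U)-f_j(\tilde U)\|_1,\qquad j=0,\dots,k.
\end{equation}
For $j=0$ this is Lemma \ref{lem:L1}. For an immobile substrate it follows by integrating $\p_tS_j=f_j(U)$.

For a mobile substrate put $w:=S_j-\tilde S_j\in L^2(0,T;H^1_0(\Om))$. As $D_j$ depends only on $S_j$, the difference of the two fluxes in \eqref{eq:weakS} is $D_j(S_j)\del w+\bm r$, where
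\[
|\bm r|\le B|w|,\qquad B:=C_L|\del\tilde S_j|+|\bm v_j|\in L^2(Q).
\]
Test on $(0,t)$ with $\sigma_\varepsilon(w)$, the truncation of $w/\varepsilon$ to $[-1,1]$. Its gradient vanishes a.e.\ outside $\{|w|<\varepsilon\}$. On that set,
\[
(D_j(S_j)\del w+\bm r)\cdot\del\sigma_\varepsilon(w)\ge\frac{D_{\min}}{\varepsilon}|\del w|^2-B|\del w|\ge-\frac{\varepsilon B^2}{4D_{\min}}.
\]
So (T2) gives
\[
\int_\Om\int_0^{w(t)}\sigma_\varepsilon(r)\dd r\le\int_0^t\|f_j(U)-f_j(\tilde U)\|_1+\frac{\varepsilon\nu_j}{4D_{\min}}\|B\|_{L^2(Q)}^2,
\]
and $\varepsilon\to0$ yields \eqref{eq:claim}.

By \eqref{eq:claim}, $E:=\sum_{j=0}^k\|U_j-\tilde U_j\|_1$ satisfies $E(t)\le(k+1)C_L\int_0^tE$. Gronwall's lemma gives $E=0$.
\end{proof}

\section{Homogeneous Neumann boundary conditions}\label{sec:Neumann}

Let $\hat M$ be the maximal solution of $\hat M'=f_{\max}(\hat M)$ with $\hat M(0)=\overline M$. It is non-decreasing, and $T^*:=\sup\{t:\hat M(t)<1\}$ lies in $(0,\infty]$.

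\begin{theorem}[Local well-posedness]\label{thm:Neumann}
Assume (P1)--(P6), and let $\Gamma_1=\emptyset$ and $T<T^*$. Then \eqref{eq:main} has a weak solution with $0\le M\le1-\delta$ for some $\delta\in(0,1)$. The weak solution is unique if $D_j$ is a function of $S_j$ alone whenever $\nu_j>0$.
\end{theorem}

\begin{proof}
The function $\Phi(\hat M(t))$ is constant in space and at least $H$. So $\Delta_n\Phi(\hat M)\le0$ by Lemma \ref{lem:res}(b). Hence $b_n:=\hat M$ satisfies \eqref{eq:barrier} for any $\delta\in(0,1)$ with $\hat M(T)\le1-\delta$. With these barriers in place of those of Lemma \ref{lem:barrier}, the proofs of Theorems \ref{thm:ex} and \ref{thm:un} apply unchanged.
\end{proof}

\end{document}
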